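\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\setlist{nosep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Spirals and Tokens: a Short Proof of an Elementary Bound for Directed Cycle Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reed, Robertson, Seymour and Thomas [Combinatorica 1996] confirmed Younger's Conjecture: a digraph without $k$ disjoint cycles can be made acyclic by deleting a number of vertices that depends only on $k$. Hatzel, Kreutzer, Milani and Muzi [FOCS 2024] made this dependence elementary, and their bound is a power tower of height 8. We give a short proof of their theorem, with a tower of height 3.

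The proof rounds a fractional cycle packing to a single path that winds many times through the digraph, and then splits this path into $k$ cycles by solving a token-sliding puzzle. It needs neither directed treewidth nor fences, and relies only on textbook results.
\end{abstract}

\section{Introduction}

By a theorem of Erd\H{o}s and P\'osa~\cite{EP}, an undirected graph either has $k$ disjoint cycles or has $O(k\log k)$ vertices meeting all of its cycles. Younger~\cite{Younger} conjectured in 1973 that the same is true of digraphs, for some function of $k$. Reed, Robertson, Seymour and Thomas~\cite{RRST} proved this with a non-elementary function. The first elementary function, a power tower of height 8, was found by Hatzel, Kreutzer, Milani and Muzi~\cite{HKMM}. We give a short proof of their theorem in the following stronger form.

\begin{theorem}\label{thm:main}
There is a function $f(k)\le 2^{2^{2^{O(k^6)}}}$ such that, for every $k\ge1$, every digraph $D$ contains $k$ pairwise vertex-disjoint cycles or a set $X$ of at most $f(k)$ vertices such that $D-X$ is acyclic.
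\end{theorem}

The proofs in~\cite{RRST} and~\cite{HKMM} both construct a grid-like subgraph called a \emph{fence}, together with disjoint paths from its end back to its beginning. Both parts are difficult. In~\cite{HKMM}, the fence is reached through directed treewidth, brambles, path systems, webs and paths of well-linked sets. The returning paths may then cross the fence arbitrarily, which is handled by a separate recursive argument from~\cite{RRST}.

Recently, Campos, Ibiapina, Lopes, Nogueira and Sau~\cite{CILNS} announced a polynomial bound for the Directed Grid Theorem, and hence for $f$. Their bound is much stronger than ours. Their proof follows the framework of~\cite{HKMM} and its sequel, and they state that, because of its length and complexity, they have not yet checked all of it in detail. Polynomial bounds were known earlier for fractional packings, by Seymour~\cite{Seymour}, and for packings in which each vertex may be used twice, by Masa\v{r}\'ik, Muzi, Pilipczuk, Rz\k{a}\.zewski and Sorge~\cite{MMPRS}.

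Our simplification comes from postponing disjointness. In place of a fence and its returning paths we construct one random closed walk, which is unlikely to visit any given vertex. A single application of Birkhoff's theorem then rounds the way forward and the way back together. The rounding may change the walk completely, but all we need to keep is that many \emph{gates} are crossed, and this is a linear condition.

Several ingredients have earlier sources. The use of fractional packings follows~\cite{Seymour}. Three ideas go back to~\cite{RRST}: splitting a minimum feedback vertex set along a small separator, running staircases through an acyclic grid, and closing cycles with the Erd\H{o}s--Szekeres Theorem. Our jump digraphs are essentially the layers of the routing temporal digraphs of~\cite{HKMM}, and we borrow from there the rule of making one jump per layer. Meetings of paths are also ordered by an integer time in~\cite{CILNS}. Further credits are given next to the relevant lemmas, all of which we prove in full.

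Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:overview} outlines the argument. Sections~\ref{sec:spread} to~\ref{sec:tokens} contain its four steps, which are put together in Section~\ref{sec:final}. Section~\ref{sec:conclusion} discusses the bound.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Digraphs.}
Digraphs are finite and have no loops or parallel arcs. Paths, walks and cycles in digraphs are directed. A path may consist of one vertex, and a cycle may have length two. \emph{Disjoint} means vertex-disjoint. We write $\nu(D)$ for the maximum number of disjoint cycles in $D$, and $\tau(D)$ for the minimum size of a \emph{feedback vertex set}, a set of vertices meeting all cycles. We write $[N]$ for $\{1,\dots,N\}$.

\paragraph{Ordered digraphs.}
A digraph is \emph{ordered} if its vertices are labelled by distinct integers, with which we identify them. An arc $(u,v)$ is \emph{forward} if $u<v$ and \emph{backward} otherwise. A path is \emph{forward} if all its arcs are. We write $u\preceq v$ if there is a forward path from $u$ to $v$. This relation is transitive and implies $u\le v$. Deleting the backward arcs of a cycle leaves disjoint forward paths, the \emph{passes} of the cycle. A cycle has as many passes as backward arcs.

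\paragraph{Random cycles.}
All probability spaces are finite. A random cycle is \emph{$w$-spread} if each vertex lies on it with probability at most $1/w$.

\paragraph{Classical results.}
We use linear programming duality, Jensen's inequality $\mathbb{E}[Y^r]\ge(\mathbb{E}Y)^r$ for $Y\ge0$ and $r\ge1$, and the following three theorems.

\begin{theorem}[Menger~\cite{Menger}]\label{thm:menger}
For vertex sets $A,B$ in a digraph, the maximum number of disjoint $A$-$B$-paths equals the minimum number of vertices meeting all $A$-$B$-paths.
\end{theorem}

\begin{theorem}[Birkhoff~\cite{Birkhoff}]\label{thm:birkhoff}
A non-negative square matrix whose row and column sums all equal $1$ is a convex combination of permutation matrices.
\end{theorem}

\begin{theorem}[Erd\H{o}s and Szekeres~\cite{ES}]\label{thm:es}
Every sequence of more than $(r-1)^2$ distinct numbers has a monotone subsequence of length $r$.
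\end{theorem}

\section{Proof overview}\label{sec:overview}

Suppose that $\nu(D)<k$ while $\tau(D)$ is very large. We think of an order on the vertices as time.

\begin{enumerate}
\item Either $D$ has two disjoint subgraphs with large $\tau$, and we use induction, or $D$ can be ordered so that it has a well-spread random cycle with at most three passes.
\item Since $\nu(D)<k$, random passes often meet, and so they form a grid pattern with probability bounded away from zero. Fixing every second row and column gives a long sequence of gates, which are sets of arcs each reaching all later ones. The other rows and columns give a random closed walk that crosses the gates and has few backward arcs.
\item Rounding this walk gives a path, the \emph{spiral}, whose passes can be reached from one another in many disjoint time intervals.
\item We place tokens on passes of the spiral and move one token per interval. The tokens trace out disjoint paths, and we choose the moves so that these paths close up into $k$ cycles.
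\end{enumerate}

\section{Constructing a spread random cycle}\label{sec:spread}

\begin{lemma}\label{lem:spread}
Let $t,w\ge1$ be integers and let $D$ be a digraph with $\tau(D)\ge2(t+3w)^2$. Then one of the following holds.
\begin{enumerate}[label=\textup{(A\arabic*)},leftmargin=3em]
\item\label{a:split} $D$ has disjoint subgraphs $D_1,D_2$ with $\tau(D_1),\tau(D_2)\ge t$.
\item\label{a:spread} $D$ can be ordered so that it has a $w$-spread random cycle which always has at most three passes.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r=t+3w$ and let $T$ be a minimum feedback vertex set, so $|T|\ge 2r^2$. Order $D$ by listing $T$ first and then $D-T$ in topological order. Call a cycle \emph{short} if it has at most three vertices in $T$. Every backward arc has its head in $T$, so a short cycle has at most three passes.

Give the short cycles non-negative weights, with total at most $1$ through each vertex, so that the sum of all weights is maximum. If this sum is at least $w$, then normalising it gives~\ref{a:spread}. Otherwise, by duality, there are non-negative \emph{vertex} weights of total less than $w$ under which every short cycle has weight at least $1$.

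Define a digraph $F$ on $T$ by including the arc $(a,b)$, for $a\ne b$, if $D$ has an $a$-$b$-path of weight less than $1/3$ with no internal vertex in $T$. Then $F$ has no cycle of length two or three. Indeed, such a cycle would give a closed walk in $D$ containing a short cycle of weight less than $1$.

We find disjoint sets $A,B\subseteq T$ of size $r$ such that $F$ has no arc from $A$ to $B$. If some vertex of $F$ has $r$ out-neighbours and $r$ in-neighbours, take these as $A$ and $B$, respectively. Otherwise, every vertex has out-degree or in-degree less than $r$. By symmetry, we may assume that there is a set $A$ of $r$ vertices of out-degree less than $r$. These and their out-neighbours are at most $r^2$ vertices, and we choose $B$ among the rest.

Let $D'=D-(T\setminus(A\cup B))$. As $T$ is minimum, $\tau(D')\ge2r$. Every $A$-$B$-path in $D'$ contains one with no internal vertex in $T$, and so has weight at least $1/3$. By Theorem~\ref{thm:menger}, some set $Y$ of fewer than $3w$ vertices meets all these paths. Let $D_1$ be the subgraph of $D'-Y$ induced by the vertices reachable there from $A\setminus Y$, and let $D_2$ be induced by its other vertices. No arc goes from $D_1$ to $D_2$, so
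\[
2r\le\tau(D')\le 3w+\tau(D_1)+\tau(D_2).
\]
Since $D_1$ meets $T$ only in $A$ and $D_2$ meets $T$ only in $B$, both $\tau(D_1)$ and $\tau(D_2)$ are at most $r$. Hence both are at least $r-3w=t$.
\end{proof}

\section{Weak grids and gates}\label{sec:gates}

\begin{definition}
Forward paths $P_0,\dots,P_{s-1},Q_0,\dots,Q_{s-1}$ form a \emph{weak grid} if every $P_i$ meets every $Q_j$ and the vertices $x_{i,j}=\min(V(P_i)\cap V(Q_j))$ are non-decreasing in both $i$ and~$j$.
\end{definition}

No disjointness is required here. By following $P_i$ and then $Q_{j'}$, we see that
\begin{equation}\label{eq:grid}
x_{i,j}\preceq x_{i,j'}\preceq x_{i',j'}\qquad\text{whenever } i\le i' \text{ and } j\le j'.
\end{equation}
The next lemma is a counting version of the fact that large arrays contain monotone subarrays, due to Fishburn and Graham~\cite{FG}.

\begin{lemma}\label{lem:grid}
Let $s\ge2$ and $b=s\cdot s!$. If two independent copies of a random forward path meet with probability at least $p$, then $2s$ independent copies form a weak grid with probability at least $(p/b)^{bs}$.
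\end{lemma}

\begin{proof}
Say that $P$ meets $Q_1,\dots,Q_b$ \emph{in order} if it meets each of them and $\min(V(P)\cap V(Q_j))$ is non-decreasing in $j$. Take independent copies $P_1,\dots,P_s,Q_1,\dots,Q_b$. By Jensen's inequality, $P_1$ meets all the $Q_j$ with probability at least $p^b$. By symmetry, it meets them in order with probability at least $p^b/b!$. By Jensen's inequality again, all of $P_1,\dots,P_s$ do so with probability at least $(p^b/b!)^s$.

Suppose that this happens. Each $Q_j$ meets some permutation of $P_1,\dots,P_s$ in order, and as $b=s\cdot s!$, one permutation works for $s$ values of $j$. This gives a weak grid. There are $s!\binom{b}{s}\le b^s$ ways to choose the permutation and these $s$ values. Hence one fixed choice succeeds with probability at least $(p^b/b!)^s/b^s\ge(p/b)^{bs}$, and the paths it selects are $2s$ independent copies.
\end{proof}

\begin{definition}
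Non-empty arc sets $E_1,\dots,E_m$ of an ordered digraph are \emph{gates} if there are integers $\theta_1,\dots,\theta_m$ such that
\begin{enumerate}[label=\textup{(G\arabic*)},leftmargin=3em]
\item\label{g:cut} $u\le\theta_i<v$ for all $(u,v)\in E_i$, and
\item\label{g:reach} $v\preceq u'$ for all $(u,v)\in E_i$ and $(u',v')\in E_j$ with $i<j$.
\end{enumerate}
\end{definition}

It follows that $\theta_1<\dots<\theta_m$, that the gates are pairwise disjoint sets of forward arcs, and that a forward path contains at most one arc of each gate.

We now fix $k\ge2$ and define the constants used in the rest of the paper:
\begin{gather*}
N=192k^3,\qquad n=12kN,\qquad m=2^{2N^2},\\
s=4m+1,\qquad b=s\cdot s!,\qquad w=ns\,(5k^2b)^{bs}.
\end{gather*}

\begin{lemma}\label{lem:gates}
Let $D$ be an ordered digraph with a $w$-spread random cycle which always has at most three passes. Then $\nu(D)\ge k$, or $D$ has gates $E_1,\dots,E_m$ and a random closed walk $W$ such that
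\begin{enumerate}[label=\textup{(W\arabic*)},leftmargin=3em]
\item\label{w:back} $W$ uses backward arcs at most six times,
\item\label{w:gate} for each $i$, the walk $W$ uses an arc of $E_i$ with probability at least $1/2$, and
\item\label{w:load} for each vertex $v$, the expected number of times that $W$ enters $v$ is at most $3/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $\nu(D)<k$. Among any $k$ cycles some two meet, so two independent copies of the random cycle meet with probability at least $1/\binom{k}{2}$. A \emph{sample} consists of a copy of the random cycle and a uniformly chosen pass of it. The passes of two independent samples meet with probability at least $1/(9\binom{k}{2})\ge1/(5k^2)$.

Take $2s$ independent samples, with passes $P_0,\dots,P_{4m},Q_0,\dots,Q_{4m}$. By Lemma~\ref{lem:grid}, these form a weak grid with probability at least $c=(5k^2b)^{-bs}$. Fix the samples of even index so that the conditional probability of a weak grid is still at least $c$, and then condition on obtaining one. There are $4m$ samples of odd index, so in the resulting probability space every vertex $v$ satisfies
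\begin{equation}\label{eq:spread}
\Pr[\,v\text{ lies on the cycle of a sample of odd index}\,]\le\frac{4m}{cw}\le\frac1n.
\end{equation}

Write $y_j=x_{j,j}$. Then $y_0\preceq y_1\preceq\dots\preceq y_{4m}$ by~\eqref{eq:grid}, and $y_j$ is a fixed vertex when $j$ is even. For $i\in[m]$, let $\theta_i=y_{4i-2}$ and let $E_i$ be the set of arcs $(u,v)$ of $D$ with
\[
y_{4i-4}\preceq u\le\theta_i<v\preceq y_{4i}.
\]
These sets are not random, and they satisfy~\ref{g:cut} and~\ref{g:reach}.

The walk $W$ consists of three paths. The first is the forward path $\Gamma$ through
\[
x_{1,1},\ x_{1,3},\ x_{3,3},\ x_{3,5},\ \dots,\ x_{4m-1,4m-1},
\]
which follows $P_1,Q_3,P_3,Q_5,\dots,Q_{4m-1}$ in turn. The second follows the cycle sampled with $Q_{4m-1}$ from $x_{4m-1,4m-1}$ to $x_{1,4m-1}$. The third follows the cycle sampled with $P_1$ from there to $x_{1,1}$. Each of the last two has at most three backward arcs, which gives~\ref{w:back}. All three paths lie in cycles of samples of odd index, so~\eqref{eq:spread} gives~\ref{w:load}.

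Finally, $\Gamma$ has a subpath from $y_{4i-3}$ to $y_{4i-1}$, and $y_{4i-3}\le\theta_i\le y_{4i-1}$. Unless $y_{4i-1}=\theta_i$, this subpath has an arc $(u,v)$ with $u\le\theta_i<v$, and this arc belongs to $E_i$. By~\eqref{eq:spread}, the exception has probability at most $1/n\le1/2$. This proves~\ref{w:gate} and shows that $E_i$ is non-empty.
\end{proof}

\section{Constructing a spiral}\label{sec:spiral}

\begin{definition}
A \emph{spiral} in an ordered digraph is a sequence of disjoint forward paths $S_1,\dots,S_N$, its \emph{strands}, with an arc from the last vertex of $S_x$ to the first vertex of $S_{x+1}$ for each $x<N$.

Let $I$ be an interval of integers and let $x\ne y$. An \emph{$I$-jump} from $x$ to $y$ is a forward path from $S_x$ to $S_y$ with all its vertices in $I$ and no internal vertex on any strand. The \emph{jump digraph} of $I$ has vertex set $[N]$, and has the arc $(x,y)$ if there is an $I$-jump from $x$ to $y$.
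\end{definition}

\begin{lemma}\label{lem:spiral}
Let $D$ be an ordered digraph with gates $E_1,\dots,E_m$ and a random closed walk $W$ satisfying \ref{w:back}--\ref{w:load}. Then $\nu(D)\ge k$, or $D$ has a spiral for which $N!$ disjoint intervals have the same jump digraph $J$, and $J$ has a strong component with at least $4k^3$ vertices.
\end{lemma}

\begin{proof}
Assume $\nu(D)<k$. Give weight $1$ to the arcs in gates, weight $-m/24$ to backward arcs, and weight $0$ to all other arcs. By~\ref{w:back} and~\ref{w:gate}, the expected weight of $W$, counted with multiplicity, is at least $m/2-6m/24=m/4$.

For distinct vertices $u,v$, let $M_{u,v}$ be $n/3$ times the expected number of steps of $W$ from $u$ to $v$. Let $M_{v,v}=1-\sum_{u\ne v}M_{u,v}$, which is non-negative by~\ref{w:load}. As $W$ is closed, all row and column sums of $M$ equal $1$. By Theorem~\ref{thm:birkhoff}, $M$ is a convex combination of permutation matrices. The off-diagonal entries of each of them form a family of disjoint cycles in $D$, and the average weight of these families is at least $(n/3)(m/4)=kNm$. Each family has fewer than $k$ cycles, so some cycle $C$ has weight at least $Nm$.

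Let $C$ have $\ell$ passes and $g$ arcs in gates. Then $g-\ell m/24\ge Nm$. Also $g\le\ell m$, since a pass contains at most one arc of each gate. Hence $\ell\ge N$ and $g/\ell\ge m/24$. By averaging around $C$, some $N$ consecutive passes $S_1,\dots,S_N$ together contain at least $Nm/24$ arcs in gates. These passes are our spiral.

Let $X_i$ be the set of $x\in[N]$ such that $S_x$ contains an arc of $E_i$. Then $\sum_i|X_i|\ge Nm/24$, so at least $m/48$ indices $i$ satisfy $|X_i|\ge N/48=4k^3$. Hence there is one set $X$ of size at least $4k^3$ such that $X_i=X$ for at least
\[
\frac{m}{48\cdot2^N}\ \ge\ 2^{N(N-1)}N!+1
\]
indices $i$. Let $i<j$ be consecutive among these indices, let $I=(\theta_i,\theta_j]$, and let $x,y\in X$. By~\ref{g:reach}, there is a forward path from the head of the $E_i$-arc of $S_x$ to the tail of the $E_j$-arc of $S_y$. By~\ref{g:cut}, all its vertices lie in $I$. Cutting it at its vertices on strands shows that $x$ reaches $y$ in the jump digraph of $I$. Thus $X$ lies in one strong component of this digraph.

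We obtain at least $2^{N(N-1)}N!$ disjoint intervals in this way. There are only $2^{N(N-1)}$ digraphs on $[N]$, so $N!$ of the intervals have the same jump digraph.
\end{proof}

\section{Routing tokens through a spiral}\label{sec:tokens}

A \emph{configuration} places distinguishable tokens on distinct vertices of a digraph. A \emph{move} takes one token along an arc to an unoccupied vertex. A \emph{slide} does the same along an edge of the underlying undirected graph, in either direction. The following fact is known in the study of motion planning on digraphs (see~\cite{Nebel} and the references there).

\begin{lemma}\label{lem:reverse}
In a strongly connected digraph, the effect of a slide on a configuration can be achieved by a sequence of moves.
\end{lemma}

\begin{proof}
It suffices to show that a move along an arc $e$ can be undone by moves. Let $C$ be a cycle containing $e$. Consider the digraph whose vertices are the configurations and whose arcs are the moves along $C$. The out-degree of a configuration is the number of arcs of $C$ from an occupied to an unoccupied vertex. Its in-degree is the number of arcs of $C$ from an unoccupied to an occupied vertex. These numbers are equal, so every arc of this digraph lies on a cycle.
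\end{proof}

The next proof distinguishes between a long path and a tree with many leaves, as is common in proofs of grid theorems (see~\cite{LS,HKMM}).

\begin{lemma}\label{lem:tokens}
Let $J$ be a digraph on $[N]$ which has a strong component with at least $4k^3$ vertices. Then there are a set $A\subseteq[N]$ and a sequence of moves, starting with one token on each vertex of $A$, with the following property. If $\mu(a)$ is the final position of the token starting on $a$, then $a\mapsto\mu(a)+1$ is a permutation of $A$ with at least $k$ cycles.
\end{lemma}

\begin{proof}
Take an undirected spanning tree of the component. If it has more than $k$ leaves, let $R$ be this tree. Otherwise it is covered by at most $k$ root-to-leaf paths, and we let $R$ be a path in it with $4k^2$ vertices. In both cases let $x_1<\dots<x_d$ be the vertices of $R$.

We first find a set $K\subseteq[d-1]$ and a permutation $\rho$ of $K$ with at least $k$ cycles such that tokens placed on $\{x_{i+1}:i\in K\}$ can be slid within $R$, taking the token on $x_{i+1}$ to $x_{\rho(i)}$.

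\medskip\noindent\textbf{Case 1:} $R$ is a path with $4k^2$ vertices.

Sort the indices $i\in[d-1]$ by the position of $x_{i+1}$ along $R$. Since $d-1>(2k-1)^2$, Theorem~\ref{thm:es} gives a set $K$ of $2k$ indices on which the position of $x_i$ along $R$ is monotone in this order. On a path, tokens can be slid from any set to any other set of the same size while keeping their order. Do this from $\{x_{i+1}:i\in K\}$ to $\{x_i:i\in K\}$. The resulting permutation $\rho$ is the identity or reverses the sorted order of $K$, so it has at least $k$ cycles.

\medskip\noindent\textbf{Case 2:} $R$ is a tree with more than $k$ leaves.

We show that any configuration of $k$ tokens on $R$ can be slid to any other, so that we may take $K=[k]$ and $\rho$ the identity. While there are tokens on non-leaves, choose an unoccupied leaf and slide the nearest such token to it. Once all tokens are on leaves, any token can travel to any unoccupied leaf. As there is always a spare leaf, every configuration on leaves can be reached. The claim follows because slides are reversible.

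\medskip
Now let $A=\bigcup_{i\in K}\{x_i+1,\dots,x_{i+1}\}$. The vertices of $A$ on $R$ are exactly the $x_{i+1}$ with $i\in K$, so the additional tokens do not obstruct the slides above. By Lemma~\ref{lem:reverse}, applied to the strong component and all tokens in it, we can replace the slides by moves. Thus $\mu(x_{i+1})=x_{\rho(i)}$ for $i\in K$, and $\mu(a)=a$ for all other $a\in A$. The map $a\mapsto\mu(a)+1$ runs upwards through each block $\{x_i+1,\dots,x_{i+1}\}$ and sends its last element to the first element of the block with index $\rho(i)$. Hence it is a permutation of $A$ with as many cycles as $\rho$.
\end{proof}

\begin{lemma}\label{lem:cycles}
If an ordered digraph $D$ has a spiral as in Lemma~\ref{lem:spiral}, then $\nu(D)\ge k$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:tokens} to the common jump digraph $J$. There are at most $N!$ configurations of the tokens and we may assume that none is repeated, so there are fewer than $N!$ moves. List the intervals in increasing order as $I_1,I_2,\dots$. If the $j$-th move is along $(x,y)$, choose for it an $I_j$-jump from $x$ to $y$.

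For $a\in A$, let $L_a$ be the route of the token starting on $a$. It begins at the first vertex of $S_a$, follows the strand on which the token currently lies, takes the chosen jump whenever the token moves, and ends at the last vertex of $S_{\mu(a)}$. Since the intervals increase, $L_a$ is a forward path.

These paths are disjoint. The chosen jumps lie in disjoint intervals, and their internal vertices avoid all strands. Now consider two stays of different tokens on the same vertex $x$ of $J$. The earlier stay ends with some move $j$, and the later one begins with a move $j'>j$. The corresponding subpaths of $S_x$ end in $I_j$ and begin in $I_{j'}$, respectively, so they are disjoint.

The spiral provides an arc from the last vertex of $L_a$ to the first vertex of $L_{\mu(a)+1}$. Adding these arcs to the paths gives disjoint cycles of $D$, one for each cycle of the permutation $a\mapsto\mu(a)+1$.
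\end{proof}

\section{From spirals to feedback vertex sets}\label{sec:final}

We define $f(1)=0$ and $f(k)=(12w)^{2k}$ for $k\ge2$, with $w$ as in Section~\ref{sec:gates}. Observe that $s=2^{O(k^6)}$, that $b\le s^s=2^{2^{O(k^6)}}$, and that $\log_2 f(k)\le b^{O(1)}$. So $f$ obeys the bound in Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $k=1$ is trivial, so let $k\ge2$ and $\nu(D)<k$. By Lemmas~\ref{lem:gates}, \ref{lem:spiral} and~\ref{lem:cycles}, no subgraph of $D$ satisfies~\ref{a:spread}.

Let $t_0=1$ and $t_{j+1}=2(t_j+3w)^2$. By Lemma~\ref{lem:spread}, every subgraph of $D$ with $\tau\ge t_{j+1}$ has two disjoint subgraphs with $\tau\ge t_j$. By induction on $j$, every subgraph of $D$ with $\tau\ge t_j$ has $2^j$ disjoint cycles. Hence $\tau(D)<t_j$ for $j=\lceil\log_2k\rceil$.

The numbers $u_j=3(t_j+3w)$ satisfy $u_0\le12w$ and $u_{j+1}\le u_j^2$. Therefore
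\[
\tau(D)<u_j\le(12w)^{2^j}\le(12w)^{2k}=f(k).\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The height of our tower comes from two uses of the pigeon-hole principle. One exponential is spent in Lemma~\ref{lem:spiral} on making the jump digraphs equal, and two are spent in Lemma~\ref{lem:grid} on finding a weak grid. In view of the bound announced in~\cite{CILNS}, it is natural to ask whether these losses can be avoided.

\begin{question}
Does rounding a random closed walk to a spiral lead to a short proof of a polynomial bound for $f$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Birkhoff}
G.~Birkhoff.
Tres observaciones sobre el \'algebra lineal.
\emph{Univ. Nac. Tucum\'an Rev. Ser. A}, 5:147--151, 1946.

\bibitem{CILNS}
V.~Campos, A.~Ibiapina, R.~Lopes, R.~Nogueira and I.~Sau.
Toward a human-friendly proof of a polynomial bound for the Directed Grid Theorem.
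arXiv:2611.34710, 2026.

\bibitem{EP}
P.~Erd\H{o}s and L.~P\'osa.
On independent circuits contained in a graph.
\emph{Canad. J. Math.}, 17:347--352, 1965.

\bibitem{ES}
P.~Erd\H{o}s and G.~Szekeres.
A combinatorial problem in geometry.
\emph{Compositio Math.}, 2:463--470, 1935.

\bibitem{FG}
P.~C. Fishburn and R.~L. Graham.
Lexicographic Ramsey theory.
\emph{J. Combin. Theory Ser. A}, 62:280--298, 1993.

\bibitem{HKMM}
M.~Hatzel, S.~Kreutzer, M.~G. Milani and I.~Muzi.
Cycles of well-linked sets I: an elementary bound for directed cycle packing.
arXiv:2404.19222. Preliminary version in \emph{FOCS 2024}, pages 1--20.

\bibitem{LS}
A.~Leaf and P.~Seymour.
Tree-width and planar minors.
\emph{J. Combin. Theory Ser. B}, 111:38--53, 2015.

\bibitem{MMPRS}
T.~Masa\v{r}\'ik, I.~Muzi, M.~Pilipczuk, P.~Rz\k{a}\.zewski and M.~Sorge.
Packing directed cycles quarter- and half-integrally.
arXiv:1907.02494. Preliminary version in \emph{ESA 2019}.

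\bibitem{Menger}
K.~Menger.
Zur allgemeinen Kurventheorie.
\emph{Fund. Math.}, 10:96--115, 1927.

\bibitem{Nebel}
B.~Nebel.
The small solution hypothesis for MAPF on strongly connected directed graphs is true.
arXiv:2210.04590, 2022.

\bibitem{RRST}
B.~Reed, N.~Robertson, P.~Seymour and R.~Thomas.
Packing directed circuits.
\emph{Combinatorica}, 16(4):535--554, 1996.

\bibitem{Seymour}
P.~D. Seymour.
Packing directed circuits fractionally.
\emph{Combinatorica}, 15:281--288, 1995.

\bibitem{Younger}
D.~H. Younger.
Graphs with interlinked directed circuits.
In \emph{Proceedings of the Midwest Symposium on Circuit Theory}, volume~2, pages XVI 2.1--XVI 2.7, 1973.

\end{thebibliography}

\end{document}
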